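\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\rbb{\mathbb{R}}\def\zbb{\mathbb{Z}}
\def\dcal{\mathcal{D}}\def\ical{\mathcal{I}}
\def\jcal{\mathcal{J}}\def\lcal{\mathcal{L}}
\def\gfra{\mathfrak{g}}
\def\Ho{\mathrm{Ho}}\def\Ad{\mathrm{Ad}}

\title{Smooth Serre fibrations and the classification of\\
diffeological principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a proper model structure on the category of diffeological spaces, with the usual smooth weak equivalences, in which every object is fibrant, every finite-dimensional manifold is cofibrant, and every fiber bundle in the sense of Iglesias-Zemmour is a fibration. For an arbitrary diffeological group $G$, we deduce that $BG$ classifies all diffeological principal $G$-bundles over a cofibrant space, and that the characteristic classes of diffeological principal $G$-bundles are exactly the cohomology classes of $BG$. We also solve Kihara's problem on the local triviality of diffeological principal bundles over $CW$-complexes. The answer is affirmative for regular Lie groups and negative in general, already over the closed interval. In particular, diffeological bundles need not be fibrations in Kihara's model structure.
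\end{abstract}

\section{Introduction}

A smooth map of diffeological spaces is a \emph{diffeological fiber bundle} if its pullback along every plot is locally trivial \cite[Chapter 8]{IZ}. This notion includes the projection $G\to G/H$ for every subgroup $H$ of a diffeological group $G$, and it still yields an exact sequence of smooth homotopy groups. One therefore wants a model structure on the category $\dcal$ of diffeological spaces in which these maps are fibrations and manifolds are cofibrant.

Christensen and Wu \cite{CW} proposed a model structure based on the affine singular complex $S^\dcal_{\rm aff}(X)$. Pavlov \cite{Pa} proved that it does not exist, and obtained a model structure with cofibrant manifolds on the larger category of sheaves of sets (see also \cite{Cl}). On $\dcal$ itself, Kihara \cite{K1,K2} constructed a model structure using new diffeologies on the simplices $\Delta^p$ and the resulting singular complex $S^\dcal(X)$; an approach using cubes is taken in \cite{HS}. In \cite{K3}, Kihara showed that $S^\dcal_{\rm aff}(X)$ and $S^\dcal(X)$ are weakly equivalent, and used this to define characteristic classes of diffeological principal bundles. He left open whether these bundles are locally trivial over his cofibrant spaces, and whether his construction gives all of their characteristic classes.

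In this paper, we construct a model structure with the two desired properties (Theorem \ref{main}), use it to classify diffeological principal bundles (Theorem \ref{class}), and answer both questions (Corollary \ref{char} and Theorem \ref{problem}).

Throughout, a \emph{manifold} is finite-dimensional, Hausdorff, second countable, and without boundary. A \emph{closed pair} $(M,N)$ consists of a manifold $M$ and a possibly empty submanifold $N$ which is closed as a subset. A \emph{homotopy} from $h_0$ to $h_1$ is a smooth map $h:X\times\rbb\to Y$, where $h_t=h(\cdot,t)$. It is \emph{stationary on} $A\subset X$ if $h_t|_A$ is independent of $t$.

\subsection*{The Serre model structure}
A map in $\dcal$ is a \emph{weak equivalence} if it induces bijections on the sets of smooth path components and on all smooth homotopy groups. We call $p:E\to B$ a \emph{smooth Serre fibration} if it has the following property. For every closed pair $(M,N)$, every homotopy $h:M\times\rbb\to B$ stationary on $N$, and every lift $l$ of $h_0$, there is a lift $\tilde h$ of $h$ which is stationary on $N$ and has $\tilde h_0=l$. Our main result is the following.

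\begin{thm}\label{main}
The weak equivalences and the smooth Serre fibrations are the weak equivalences and the fibrations of a proper, cofibrantly generated model structure on $\dcal$. It has the following properties.
\begin{itemize}
\item[\rm(1)] Every diffeological space is fibrant.
\item[\rm(2)] For every closed pair $(M,N)$, the inclusion $N\to M$ is a cofibration. In particular, every manifold is cofibrant.
\item[\rm(3)] Every diffeological fiber bundle is a fibration.
\item[\rm(4)] Let $X$ be cofibrant. Then $X\times L$ is cofibrant for every manifold $L$. For every $Y$, the set $[X,Y]_\dcal$ of smooth homotopy classes is the set of morphisms from $X$ to $Y$ in $\Ho(\dcal)$.
\end{itemize}
\end{thm}

The weak equivalences are the same as Kihara's, so $\Ho(\dcal)$ is equivalent to the homotopy category of simplicial sets \cite[Theorem 1.5]{K2}. From now on, \emph{fibration} and \emph{cofibrant} refer to Theorem \ref{main}, and \emph{$\Delta$-fibration} and \emph{$\Delta$-cofibrant} refer to Kihara's structure. By (2), any space built by successively attaching manifolds along closed submanifolds is cofibrant.

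\subsection*{Classification of diffeological principal bundles}
Let $G$ be a diffeological group. A principal $G$-bundle is \emph{$\dcal$-numerable} if it is trivial over the members of an open cover with a subordinate smooth partition of unity. Christensen and Wu \cite{CW2} classified such bundles by a space $BG$. They also showed that general diffeological principal bundles are not homotopy invariant, so that no space classifies them over all bases. Over a manifold the two classes of bundles coincide, and a very general classification up to concordance is known \cite{BBP}. The next theorem shows that every space is weakly equivalent to one over which they coincide for all $G$ at once.

\begin{thm}\label{class}
Let $G$ be a diffeological group and $X$ a cofibrant diffeological space.
\begin{itemize}
\item[\rm(1)] Every diffeological principal $G$-bundle over $X$ is $\dcal$-numerable. The set of isomorphism classes of these bundles is in bijection with
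\[
[X,BG]_\dcal\cong[S^\dcal(X),\overline WS^\dcal(G)].
\]
\item[\rm(2)] If $f,g:X\to Y$ are smoothly homotopic, then $f^\ast P\cong g^\ast P$ for every diffeological principal $G$-bundle $P$ over $Y$.
\end{itemize}
\end{thm}

Let $A$ be an abelian group and $H^\ast(X;A)$ the cohomology of $S^\dcal(X)$. A \emph{characteristic class} assigns to each bundle $P\to X$ an element of $H^\ast(X;A)$, compatibly with morphisms of bundles. By \cite[Proposition 1.4]{K3}, every $\alpha\in H^\ast(BG;A)$ gives a characteristic class for diffeological principal $G$-bundles over arbitrary bases. There are no others.

\begin{cor}\label{char}
For every $G$ and $A$, evaluation on $EG\to BG$ is a bijection from the characteristic classes of diffeological principal $G$-bundles to $H^\ast(BG;A)$.
\end{cor}

\subsection*{Kihara's problem}
The Problem in \cite[Section 6.4]{K3} asks whether diffeological principal $G$-bundles over $CW$-complexes in $\dcal$, or over $\Delta$-cofibrant spaces, are locally trivial. The answer depends on $G$.

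\begin{thm}\label{problem}
\begin{itemize}
\item[\rm(1)] There are an abelian diffeological group $G$ and a diffeological principal $G$-bundle over $\Delta^1=[0,1]$ which has no section near $0$. This bundle is not locally trivial and is not a $\Delta$-fibration.
\item[\rm(2)] If $G$ is a regular Lie group, possibly of infinite dimension, then every diffeological principal $G$-bundle over a $\Delta$-cofibrant space is $\dcal$-numerable.
\end{itemize}
\end{thm}

Part 1 explains why a new model structure is needed: if diffeological bundles are to be fibrations, then the closed interval cannot be cofibrant (Remark \ref{necessary}).

Several of our tools are adapted from earlier work. Stationary lifting and the patching argument of Proposition \ref{bundles} go back to Hurewicz \cite{Hu}, and Lemma \ref{dold} to Dold \cite{Do}. Relative cylinders are used to generate trivial cofibrations, in an abstract setting, by Isaev \cite{Is}. Extension of lifts from neighborhoods of closed sets is used as a criterion for weak equivalence by Madsen and Weiss \cite{MW}.

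The paper is organized as follows. Section 2 collects the facts we need. Section 3 studies smooth Serre fibrations and characterizes the trivial ones. We prove Theorem \ref{main} in Section 4, Theorem \ref{class} and Corollary \ref{char} in Section 5, and Theorem \ref{problem} in Section 6.

\section{Diffeological spaces}
In this section, we recall facts on homotopy groups (Section 2.1), bundles (Section 2.2), and Kihara's simplices (Section 2.3). Subsets carry the sub-diffeology, and open sets are those of the final topology for the plots. A plot with domain $\rbb^k$ is called \emph{global}. Every plot agrees locally with a global plot.

\subsection{Homotopy groups and colimits}
The category $\dcal$ is complete, cocomplete, and cartesian closed. A colimit is formed on the underlying sets, and its plots are the maps which locally factor through a plot of one of the terms.

The group $\pi_k^\dcal(X,x)$ consists of the smooth maps $\rbb^k\to X$ with value $x$ outside a compact set, modulo homotopies with value $x$ outside $K\times\rbb$ for some compact $K$. Equivalently, it consists of the based homotopy classes of smooth maps $S^k\to X$ (see \cite[Theorem 3.2]{CW}). After reparametrization, a homotopy can be assumed to equal $h_0$ for $t<\frac13$ and $h_1$ for $t>\frac23$. The groups $\pi^\dcal_k(X,x)$ are those of the Kan complex $S^\dcal(X)$ \cite[Theorem 1.4]{K1}. Hence weak equivalences satisfy the two-out-of-three property, are closed under retracts, include the smooth homotopy equivalences, and induce isomorphisms on cohomology. A space $F$ is \emph{weakly contractible} if $F\to\ast$ is a weak equivalence.

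\begin{lem}\label{colim}
Let $Z$ be the colimit of a sequence $(Z_\alpha)_{\alpha<\lambda}$ of smooth injections, where $\lambda$ is a limit ordinal.
\begin{itemize}
\item[\rm(1)] If $\lambda$ has uncountable cofinality, then every smooth map from a manifold to $Z$ factors smoothly through some $Z_\alpha$.
\item[\rm(2)] For any $\lambda$, the smooth homotopy groups and $\pi_0^\dcal$ of $Z$ are the colimits of those of the $Z_\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
A smooth map from a manifold factors locally through some $Z_\alpha$, and by injectivity these factorizations agree on overlaps. Countably many suffice, which gives (1). For (2), finitely many suffice near a compact set. This applies to the representatives and the reparametrized homotopies described above.
\end{proof}

\subsection{Diffeological bundles}
We use the following known results.
\begin{itemize}
\item[(B1)] A diffeological fiber bundle over $\rbb^n$ is trivial \cite[8.19]{IZ}.
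\item[(B2)] Let $P\to X$ be a diffeological principal $G$-bundle. If $s,s':Y\to P$ are smooth lifts of the same map, then the map $g:Y\to G$ defined by $s'=s\cdot g$ is smooth \cite[Lemma 5.7]{K3}. Thus $P$ is trivial if it has a section. Every morphism of principal $G$-bundles is a pullback square \cite[8.13]{IZ}.
\item[(B3)] There is a $\dcal$-numerable principal $G$-bundle $EG\to BG$ with $EG$ smoothly contractible. For every $X$, pullback is a bijection from $[X,BG]_\dcal$ to the set of isomorphism classes of $\dcal$-numerable principal $G$-bundles over $X$ \cite[Corollary 5.5 and Theorem 5.10]{CW2}.
\end{itemize}
For $P$ as in (B2), let $P[EG]=(P\times EG)/G$. The pullback of $P[EG]\to X$ to any space $Y$ over which $P$ is trivial is $Y\times EG$. In particular, $P[EG]\to X$ is a diffeological fiber bundle with fiber $EG$.

\begin{lem}\label{dold}
If $P[EG]\to X$ has a smooth section, then $P$ is $\dcal$-numerable.
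\end{lem}
\begin{proof}
Write the value of the section at the image of $u\in P$ as $[u,\phi(u)]$. The map $\phi:P\to EG$ is equivariant. Along a plot $a$ of $P$, the section is locally $[a',e]$ for plots $a'$ of $P$ and $e$ of $EG$. By (B2), $a=a'\cdot g$ with $g$ smooth, so $\phi\circ a=e\cdot g$ is smooth. Hence $P$ is a pullback of $EG$.
\end{proof}

\subsection{Kihara's simplices}
This subsection is used only in Section 6. For $p\le1$, the simplex $\Delta^p\subset\rbb^{p+1}$ has the sub-diffeology. For $p\ge2$, it has the final diffeology for the maps
\[
\varphi_i:\Delta^{p-1}\times[0,1)\longrightarrow\Delta^p,\qquad
\varphi_i(y,t)=(1-t)(i)+t\,d^i(y)\qquad(0\le i\le p),
\]
where $(i)$ is the $i$-th vertex and $d^i$ is the inclusion of the opposite face. The barycentric coordinates $x_i$ are smooth, and $\Delta^p$ is smoothly contractible \cite[Lemma 3.1]{K3}. In Kihara's model structure, all objects are fibrant, the boundary inclusions $\dot\Delta^p\to\Delta^p$ generate the cofibrations, and the horn inclusions generate the trivial cofibrations \cite[Theorem 1.3]{K1}.

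We include a proof of the following fact (cf.\ \cite[Section 4]{K1}).

\begin{lem}\label{star}
Every plot of the open set $O_i=\{x_i>0\}\subset\Delta^p$ locally factors smoothly through $\varphi_i$.
\end{lem}
\begin{proof}
This is clear for $p=1$. Let $p\ge2$, and identify faces with their images. A plot of $O_i$ is locally $(1-t)(j)+ty$, with $y$ a plot of the $j$-th face and $t$ a plot of $[0,1)$. Suppose that $j\ne i$. Then $t>0$ and $y_i>0$. By induction, locally $y=(1-s)(i)+sz$, with $s$ a plot of $[0,1)$ and $z$ a plot of the face opposite to $(i)$ and $(j)$. Put $t'=1-t+ts\in(0,1)$. Our plot equals $(1-t')(i)+t'y'$, where $y'=(1-ts/t')(j)+(ts/t')z$. Since $0\le ts/t'<1$, the map $y'$ is a plot of the $i$-th face.
\end{proof}

\section{Smooth Serre fibrations}
In this section, we give two families of fibrations (Section 3.1) and then determine which fibrations are weak equivalences (Section 3.2).

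\subsection{Bundles and path spaces}

\begin{prop}\label{bundles}
Every diffeological fiber bundle $p:E\to B$ is a smooth Serre fibration.
\end{prop}
\begin{proof}
Let $h:M\times\rbb\to B$ be stationary on $N$, and let $l$ lift $h_0$. Write $E_{x,t}=p^{-1}(h(x,t))$. Choose charts $U_1,U_2,\ldots\cong\rbb^n$ covering $M$, in each of which $N$ is empty or a linear subspace. Choose a locally finite partition of unity $\{\rho_i\}$ with ${\rm supp}\,\rho_i\subset U_i$.

By (B1), $h^\ast E$ has a trivialization $\theta_{x,t}:F\to E_{x,t}$ over $U_i\times\rbb$. If $N$ meets $U_i$, let $r$ be a linear retraction onto $N\cap U_i$, and replace $\theta_{x,t}$ by
\[
\theta_{x,t}\circ\theta_{r(x),t}^{-1}\circ\theta_{r(x),0}.
\]
This makes sense because $E_{r(x),t}=E_{r(x),0}$. The new trivialization is independent of $t$ for $x\in N$. Thus
\[
T_i(x;s,t)=\theta_{x,t}\circ\theta_{x,s}^{-1}:E_{x,s}\longrightarrow E_{x,t}
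\]
is the identity whenever $s=t$ or $x\in N$. Put $\tau_i=\rho_1+\cdots+\rho_i$ and
\[
\tilde h(x,t)=\cdots\circ T_2\bigl(x;\tau_1(x)t,\tau_2(x)t\bigr)\circ T_1\bigl(x;0,\tau_1(x)t\bigr)\,(l(x)),
\]
where the $i$-th factor is the identity for $x\notin{\rm supp}\,\rho_i$. Locally only finitely many factors occur. Hence $\tilde h$ is a smooth lift of $h$. It starts at $l$ and is stationary on $N$.
\end{proof}

For a diffeological space $Y$, let $Y^\flat$ be the set of smooth curves $\gamma:\rbb\to Y$ which are constant on $(-\infty,\epsilon]$ and on $[1-\epsilon,\infty)$ for some $\epsilon>0$. Its plots are the smooth families of such curves for which $\epsilon$ can locally be chosen uniformly.

\begin{prop}\label{paths}
The inclusion $Y\to Y^\flat$ of the constant curves is a smooth homotopy equivalence. The map $Y^\flat\to Y\times Y$, $\gamma\mapsto(\gamma(0),\gamma(1))$, is a smooth Serre fibration.
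\end{prop}
\begin{proof}
Choose a smooth $\rho:\rbb\to[0,1]$ which is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. The curves $s\mapsto\gamma((1-\rho(t))s+\rho(t)\rho(s))$, followed by the curves $s\mapsto\gamma((1-\rho(t))\rho(s))$, deform $\gamma$ within $Y^\flat$ to the constant curve at $\gamma(0)$. This proves the first claim.

Let $l:M\to Y^\flat$ be smooth. Let $h^0,h^1$ be homotopies stationary on $N$ which start at the two endpoints of $l$. A partition of unity gives a smooth $\epsilon:M\to(0,\frac12)$ such that $l(x)$ is constant on $(-\infty,\epsilon(x)]$ and on $[1-\epsilon(x),\infty)$. The required lift is
\[
\tilde h(x,t)(s)=\begin{cases}
h^0\bigl(x,\,t-t\rho(s/\epsilon(x))\bigr)&s\le\epsilon(x),\\
l(x)(s)&\epsilon(x)\le s\le1-\epsilon(x),\\
h^1\bigl(x,\,t-t\rho((1-s)/\epsilon(x))\bigr)&s\ge1-\epsilon(x).
\end{cases}\qedhere
\]
\end{proof}

\subsection{Trivial fibrations}
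We first observe that a lift can be kept fixed near any closed set around which the homotopy is stationary.

\begin{lem}\label{freeze}
Let $p:E\to B$ be a smooth Serre fibration and $C$ a closed subset of a manifold $M$. Let $h:M\times\rbb\to B$ be stationary on an open set $O\supset C$, and let $l$ lift $h_0$. Then $h_1$ has a lift which agrees with $l$ near $C$.
\end{lem}
\begin{proof}
Choose a lift $\tilde h$ starting at $l$, and a smooth $\tau:M\to[0,1]$ which is $0$ near $C$ and $1$ outside $O$. Take $x\mapsto\tilde h(x,\tau(x))$.
\end{proof}

\begin{prop}\label{trivial}
For a smooth Serre fibration $p:E\to B$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $p$ is a weak equivalence.
\item[\rm(ii)] Every fiber of $p$ is weakly contractible.
\item[\rm(iii)] For every smooth map $f$ from a manifold $M$ to $B$, every closed $C\subset M$, and every lift $l$ of $f$ defined near $C$, there is a lift of $f$ on $M$ which agrees with $l$ near $C$.
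\item[\rm(iv)] $p$ has the right lifting property for $N\to M$, for every closed pair $(M,N)$.
\end{itemize}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). Let $F=p^{-1}(b)$. Surjectivity on $\pi_0^\dcal$ and path lifting show that $F\neq\emptyset$. Let $a:\rbb^k\to F$ represent an element of $\pi_k^\dcal(F,e)$, where $k\ge0$. By injectivity on $\pi_k^\dcal$, there is a based homotopy $H:\rbb^k\times\rbb\to E$ equal to $a$ for $t\le0$ and to $e$ for $t\ge1$. Then $pH$ represents an element of $\pi^\dcal_{k+1}(B,b)$. By surjectivity on $\pi^\dcal_{k+1}$, we can modify $H$ on a compact subset of $\rbb^k\times(2,3)$ so that this element is trivial. Apply Lemma \ref{freeze} to a based null-homotopy of $pH$. We obtain a map $\rbb^{k+1}\to F$ which agrees with $H$ outside a compact set. It is a based null-homotopy of $a$ in $F$.

\smallskip\noindent(ii)$\Rightarrow$(iii). We proceed in three steps.

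\smallskip\noindent Step 1. \emph{If $f:\rbb^k\to B$ has a lift $l$ on $\{|x|>1\}$, then it has a lift on $\rbb^k$ which equals $l$ on $\{|x|\ge5\}$.}

For $k=0$, this says that the fibers are nonempty. For $k\ge1$, choose a smooth $\chi:\rbb^k\to[0,1]$ which is $0$ for $|x|\le3$ and $1$ for $|x|\ge4$. Put $h(x,t)=f((1-t+t\chi(x))x)$. Lemma \ref{freeze} gives a lift $l_1$ of $h_1$ on $\{|x|>1\}$ which equals $l$ on $\{|x|\ge5\}$. It maps $\{1<|x|\le3\}$ into the fiber $F$ over $f(0)$.

Reparametrize $l_1$ radially inside $\{|x|<\frac52\}$, so that it is independent of the radius near $|x|=2$. Its restriction to this sphere is null-homotopic in $F$, so we can fill in the ball $\{|x|\le2\}$ by a smooth map to $F$. The result is a lift of $h_1$ on $\rbb^k$. Now apply Lemma \ref{freeze} to the reversed homotopy.

\smallskip\noindent Step 2. \emph{If $f:\rbb^k\times\rbb^m\to B$ has a lift $l$ near $\{|x|\ge1\}\times0$, then it has a lift near $\rbb^k\times0$ which agrees with $l$ near $\{|x|\ge8\}\times0$.}

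Step 1 gives a lift $l_0$ of $f(\cdot,0)$ which equals $l(\cdot,0)$ for $|x|\ge5$. Choose a smooth $\psi:\rbb^k\to[0,1]$ which is $0$ for $|x|\le6$ and $1$ for $|x|\ge7$. Put
\[
h(x,y,t)=f\bigl(x,(\psi(x)+t-t\psi(x))y\bigr).
\]
On an open neighborhood of $\rbb^k\times0$, the map $h_0$ has the lift given by $l_0(x)$ for $|x|<6$ and by $l(x,\psi(x)y)$ for $|x|>5$. Since $h_1=f$ and $h$ is stationary for $|x|>7$, Lemma \ref{freeze} applies.

\smallskip\noindent Step 3. \emph{The general case.}

Let $\lcal$ be the sheaf of local lifts of $f$ on $M$. Its sections over closed subsets extend to neighborhoods, and they can be glued over locally finite closed covers \cite[II.1.3.1 and II.3.3.1]{Go}. Choose a smooth triangulation of $M$ so fine that every closed simplex meeting $C$ lies in the domain of $l$ (see \cite{Mu}). Then $l$ defines a section of $\lcal$ over the union of these simplices.

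We extend this section over the remaining simplices by induction on their dimension. It suffices to extend a section from $\partial\sigma$ to $\sigma$ for each $k$-simplex $\sigma$. The interior of $\sigma$ has a tubular neighborhood $\rbb^k\times\rbb^m$. The given section is defined near $\partial\sigma$, and hence, after rescaling, near $\{|x|\ge1\}\times0$. Step 2 gives a section over the interior which agrees with it outside a compact set. The two glue to the required extension.

\smallskip\noindent(iii)$\Rightarrow$(i). A representative of an element of $\pi_k^\dcal(B,p(e))$ has the constant lift $e$ outside a compact set. Extending this lift shows surjectivity. For injectivity, let $H$ be a reparametrized based homotopy from $pa_0$ to $pa_1$. For large $R$, the maps $a_0$, $a_1$, and $e$ define a lift of $H$ near the closed set $\{t\le0\}\cup\{t\ge1\}\cup\{|x|\ge R\}$. An extension of this lift is a based homotopy from $a_0$ to $a_1$. The same arguments apply to $\pi_0^\dcal$.

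\smallskip\noindent(iii)$\Rightarrow$(iv). Let $l$ lift $f:M\to B$ over $N$. Identify a tubular neighborhood $U$ of $N$ with the normal bundle $r:U\to N$. The homotopy $h(v,t)=f(tv)$ on $U$ is stationary on $N$, and $l\circ r$ lifts $h_0$. Since $p$ is a smooth Serre fibration, $f|_U=h_1$ has a lift extending $l$. Apply (iii) with $C=N$.

\smallskip\noindent(iv)$\Rightarrow$(ii). The pair $(\rbb^0,\emptyset)$ shows that each fiber $F$ is nonempty. The pair $(\rbb^{k+1},S^k)$ shows that every smooth map $S^k\to F$ extends to $\rbb^{k+1}$. The straight-line homotopy to the base point then gives a based null-homotopy.
\end{proof}

\section{The model structure}
In this section, we prove Theorem \ref{main}. We verify the model axioms and Parts 1--3 in Section 4.1, properness in Section 4.2, and Part 4 in Section 4.3.

\subsection{Generating cofibrations}
For a closed pair $(M,N)$, let $Z(M,N)$ be the pushout of $M\times\rbb\leftarrow N\times\rbb\to N$. Smooth maps from $Z(M,N)$ are homotopies stationary on $N$. Let $j_{M,N}:M\to Z(M,N)$ be the inclusion at $t=0$. Letting $(M,N)$ run through the diffeomorphism classes of closed pairs, we obtain sets
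\[
\jcal=\{j_{M,N}\},\qquad\ical=\jcal\cup\{N\hookrightarrow M\}.
\]
We check the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Ho}.
\begin{itemize}
\item[(a)] Weak equivalences satisfy the two-out-of-three property and are closed under retracts (Section 2.1).
\item[(b)] The maps in $\ical$ are injective, and hence so are relative $\ical$-cell complexes. The domains of the maps in $\ical$ are manifolds. They are small relative to these complexes by Lemma \ref{colim}(1).
\item[(c)] Relative $\jcal$-cell complexes are $\ical$-cofibrations, since $\jcal\subset\ical$. They are also weak equivalences. Indeed, $((x,t),s)\mapsto(x,st)$ induces a homotopy, stationary on $M$, from a retraction of $Z(M,N)$ onto $M$ to the identity. Since $-\times\rbb$ preserves pushouts, every pushout of $j_{M,N}$ is a smooth homotopy equivalence. Now use Lemma \ref{colim}(2).
\item[(d)] The maps with the right lifting property for $\jcal$ are, by definition, the smooth Serre fibrations. By Proposition \ref{trivial}, such a map has the right lifting property for $\ical$ if and only if it is a weak equivalence.
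\end{itemize}
Thus $\ical$ and $\jcal$ generate a model structure with the stated weak equivalences and fibrations. Part 1 holds because every map is the start of a constant homotopy. Part 2 holds by construction, and Part 3 is Proposition \ref{bundles}.

\subsection{Properness}
Right properness follows from Part 1. For left properness, we must show that the pushout of a weak equivalence $w:A\to A'$ along a cofibration is a weak equivalence. By Lemma \ref{colim}(2) and closure under retracts, it suffices to treat the attachment to $A$ of a single map in $\ical$. For a map in $\jcal$, the claim follows from (a) and (c). It remains to treat
\[
w':Y=A\cup_NM\longrightarrow Y'=A'\cup_NM.
\]
Trivial cofibrations are stable under pushout, so we may assume that $w$ is a trivial fibration.

Identify a tubular neighborhood of $N$ with the normal bundle, with a metric whose closed disc bundles are closed in $M$. Choose a smooth $\chi:\rbb\to[0,1]$ which is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. The map $v\mapsto\chi(|v|)v$, extended by the identity, induces self-maps $c$ of $Y$ and $c'$ of $Y'$. They satisfy $w'c=c'w'$ and are homotopic to the identities. We claim the following.

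\smallskip\noindent\emph{If $f:\rbb^k\to Y'$ has a lift $l$ near a closed set $C$, then $c'f$ has a lift on $\rbb^k$ which agrees with $cl$ near $C$.}

\smallskip
For $a>0$, let $V_a$ be the open set $f^{-1}(A'\cup\{|v|<a\})$. On the open set $f^{-1}(M\setminus N)$, the map $f$ has a unique lift $f^\sharp$, which is smooth. The lifts $cf^\sharp$ and $cl$ of $c'f$ agree where both are defined. On $V_2$, the map $c'f$ is a smooth map to $A'$, and these lifts are smooth maps to $A$. Together they lift $c'f|_{V_2}$ along $w$ near the closed subset $(C\cap V_2)\cup(V_2\setminus V_1)$ of $V_2$. Extend this lift to $V_2$ by Proposition \ref{trivial}(iii), and glue it to $cf^\sharp$ on $f^{-1}(M\setminus\{|v|\le1\})$. This proves the claim.

Now argue as in (iii)$\Rightarrow$(i) of Proposition \ref{trivial}, using that $c$ and $c'$ are weak equivalences. We find that $w'$ is bijective on $\pi_0^\dcal$, injective on homotopy groups at every base point, and surjective on them at every base point of the form $c(y)$. Every path component of $Y$ contains such a point, so $w'$ is a weak equivalence.

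\subsection{Products and smooth homotopy}
For a manifold $L$, the functor $-\times L$ preserves colimits. It sends $N\to M$ to $N\times L\to M\times L$, and $j_{M,N}$ to $j_{M\times L,N\times L}$. It is therefore a left Quillen functor, and it preserves cofibrant objects.

By Proposition \ref{paths}, $Y^\flat$ is a path object for $Y$. Let $X$ be cofibrant. Since $Y$ is fibrant, the morphisms from $X$ to $Y$ in $\Ho(\dcal)$ are the smooth maps modulo right homotopy, which can be tested on any one path object \cite[Section 1.2]{Ho}. A map $X\to Y^\flat$ is a smooth homotopy. Conversely, every smooth homotopy gives such a map after reparametrization. This proves Part 4 and completes the proof of Theorem \ref{main}.\qed

\section{Classification and characteristic classes}
In this section, we apply the model structure to principal bundles.

\begin{proof}[Proof of Theorem \ref{class}]
(1) Let $P$ be a diffeological principal $G$-bundle over $X$. The bundle $P[EG]\to X$ has contractible fibers, so it is a trivial fibration by Propositions \ref{bundles} and \ref{trivial}. Since $X$ is cofibrant, it has a section. Thus $P$ is $\dcal$-numerable by Lemma \ref{dold}, and (B3) gives the bijection with $[X,BG]_\dcal$.

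By Theorem \ref{main}(4), this is the set of morphisms from $X$ to $BG$ in $\Ho(\dcal)$. The functor $S^\dcal$ induces an equivalence of homotopy categories \cite[Theorem 1.5]{K2}, and $S^\dcal(BG)$ is homotopy equivalent to the classifying complex $\overline WS^\dcal(G)$ \cite[Corollary 6.4]{K3}. This gives the second bijection.

(2) Let $h$ be a homotopy from $f$ to $g$. Since $X\times\rbb$ is cofibrant, $h^\ast P$ is $\dcal$-numerable by Part 1. Its classifying map is a homotopy between classifying maps of $f^\ast P$ and $g^\ast P$. Now use (B3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Surjectivity is \cite[Proposition 1.4]{K3}. For injectivity, let $\alpha$ be a characteristic class and $P$ a diffeological principal $G$-bundle over an arbitrary space $Y$. Choose a cofibrant replacement $q:X\to Y$. By Theorem \ref{class}, $q^\ast P\cong f^\ast EG$ for some $f:X\to BG$. Hence
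\[
q^\ast\alpha(P)=f^\ast\alpha(EG).
\]
Since $q^\ast$ is an isomorphism on cohomology, $\alpha(EG)$ determines $\alpha(P)$.
\end{proof}

\section{Diffeological principal bundles over $CW$-complexes}
In this section, we prove Theorem \ref{problem}. We construct the counterexample in Section 6.1 and treat regular Lie groups in Section 6.2.

\subsection{Proof of Theorem \ref{problem}(1)}
For a diffeological space $Y$, let $\zbb[Y]$ be the free abelian group on $Y$. Give it the diffeology whose plots are locally finite sums $u\mapsto\sum n_j[g_j(u)]$ with $n_j\in\zbb$ and $g_j$ plots of $Y$; that is, near each point a plot is given by one such finite sum. Then $\zbb[Y]$ is a diffeological group.

Let $I=[0,1]$. Let $W$ be the disjoint union of the domains of all global plots of $I$, and $\varepsilon:W\to I$ the map given by these plots. Define
\[
G=\ker(\varepsilon_\ast:\zbb[W]\to\zbb[I]),\qquad
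P=\{(t,c)\in I\times\zbb[W]\mid\varepsilon_\ast c=[t]\}.
\]
The group $G$ acts on $P$ by addition. For a global plot $f:\rbb^k\to I$, write $u_f\in W$ for the point $u$ of its domain. The map $(u,g)\mapsto(u,[u_f]+g)$ is an equivariant diffeomorphism $\rbb^k\times G\to f^\ast P$, with inverse $(u,c)\mapsto(u,c-[u_f])$. Hence $P\to I$ is a diffeological principal $G$-bundle.

Suppose that it has a section $t\mapsto(t,c(t))$ near $0$. Then, on a small disc $V$ about the origin of $\rbb^2$,
\[
c(|u|^2)=\sum_{j=1}^mn_j[g_j(u)],
\]
where $g_j$ is a smooth map from $V$ to the domain of a global plot $f_j$. The finite support of $c(|u|^2)$ contains a point lying over $|u|^2$. Hence for each $u\in V$ there is an index $j$ with
\begin{equation}\label{star2}
g_j(u)\in{\rm supp}\,c(|u|^2)\quad\text{and}\quad f_j(g_j(u))=|u|^2.
\end{equation}
Each index is of at least one of the following types.
\begin{itemize}
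\item[(a)] The differential $dg_j(0)$ is injective. After shrinking $V$, the map $g_j$ is injective. So \eqref{star2} holds at only finitely many points of each circle $|u|=r$.
\item[(b)] $f_j(g_j(0))>0$. Then \eqref{star2} fails near $0$.
\item[(c)] $dg_j(0)$ has rank at most one and $f_j(g_j(0))=0$. Since $f_j\ge0$, its differential vanishes at $g_j(0)$. Hence $f_j(g_j(u))=q_j(u)+O(|u|^3)$ for a quadratic form $q_j$ of rank at most one. The equation $q_j=1$ holds at no more than four unit vectors.
\end{itemize}
Choose a closed arc $\Theta$ of the unit circle on which none of the forms $q_j$ takes the value $1$. For small $r>0$, no index of type (b) or (c) satisfies \eqref{star2} at any point of $r\Theta$. The indices of type (a) account for only finitely many points of $r\Theta$. This is a contradiction.

Thus $P$ has no section near $0$. In particular, $P\to I$ does not have the right lifting property for the horn inclusion $\{0\}\to\Delta^1$.\qed

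\begin{rem}\label{necessary}
(1) The $1$-simplex $1_{\Delta^1}$ does not lift to $S^\dcal(P)$. So $S^\dcal_{\rm aff}$ cannot be replaced by $S^\dcal$ in the characterization of principal bundles in \cite[Theorem 1.3]{K3}.

(2) Consider any model structure on $\dcal$ with the same weak equivalences in which diffeological fiber bundles are fibrations. The proof of Theorem \ref{class}(1) shows that diffeological principal bundles over its cofibrant objects are $\dcal$-numerable. Hence $\Delta^1$ is not cofibrant in it, and neither is any space having $\Delta^1$ as a retract.
\end{rem}

\subsection{Proof of Theorem \ref{problem}(2)}
Let $G$ be a regular Lie group in the sense of \cite[Section 38]{KM}, with Lie algebra $\gfra$. Write $\delta g=g'g^{-1}$ for the right logarithmic derivative of a curve, so that $\delta(ab)=\delta a+\Ad(a)\delta b$. Regularity means that for each smooth curve $\xi$ in $\gfra$, the equation $\delta g=\xi$, $g(0)=e$ has a solution, which is unique and depends smoothly on parameters. Finite-dimensional Lie groups, Banach Lie groups, and diffeomorphism groups of closed manifolds are regular. In this subsection, a \emph{bundle} is a diffeological principal $G$-bundle.

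\begin{lem}\label{even}
Let $P$ be a bundle over $B$, and let $a:Z\times\rbb\to B$ be smooth and even in the second variable. If $a$ has a smooth lift to $P$, then it has an even smooth lift.
\end{lem}
\begin{proof}
Let $s$ be a lift. We omit the variable in $Z$ from the notation. Write $s(-v)=s(v)c(v)$. Then $c$ is smooth, $c(0)=e$, and $c(v)c(-v)=e$. The last identity gives $(\delta c)(v)=\Ad(c(v))(\delta c)(-v)$. Let $b$ solve $\delta b=\frac12\delta c$, $b(0)=e$. It is smooth on $Z\times\rbb$ by regularity. The curve $v\mapsto c(v)b(-v)$ starts at $e$ and has logarithmic derivative
\[
(\delta c)(v)-\tfrac12\Ad(c(v))(\delta c)(-v)=\tfrac12(\delta c)(v).
\]
It therefore equals $b$. Hence $s\cdot b$ is even.
\end{proof}

The next lemma is the main step. Its difficulty is that a nonnegative smooth function need not have a smooth square root.

\begin{lem}\label{half}
Let $Z$ be a diffeological space. A bundle $P$ over $Z\times[0,\infty)$ is trivial if its pullback to $Z\times\rbb$ along $(z,v)\mapsto(z,v^2)$ is trivial.
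\end{lem}
\begin{proof}
By Lemma \ref{even}, $P$ has a set-theoretic section $s$ for which $(z,v)\mapsto s(z,v^2)$ is smooth. Let $(z,f):\rbb^k\to Z\times[0,\infty)$ be a global plot. We show in three steps that $s(z(u),f(u))$ is smooth in $u$.

\smallskip\noindent Step 1. \emph{An auxiliary plot.} Put
\[
a(u,\lambda,v)=\bigl(z(u),\,\lambda^2f(u)+v^2\bigr),\qquad(u,\lambda,v)\in\rbb^{k+2}.
\]
By (B1) and Lemma \ref{even}, $a$ has a smooth lift $\sigma$ which is even in $v$. Define the function $g:\rbb^{k+2}\to G$ by $s\circ a=\sigma\cdot g$. It is even in $v$, and $g(u,0,v)$ is smooth. Replacing $\sigma(u,\lambda,v)$ by $\sigma(u,\lambda,v)g(u,0,v)$, we may assume that $g(u,0,v)=e$. It suffices to show that $g(u,1,0)$ is smooth in $u$.

\smallskip\noindent Step 2. \emph{The derivative of $g$ along the level sets of $a$.} The vector field $\Xi=v\,\partial_\lambda-\lambda f(u)\,\partial_v$ is linear in $(\lambda,v)$, so it has a global flow $\Phi_\tau$. This flow preserves $a$. Hence
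\[
\sigma(w)=\sigma(\Phi_\tau w)\cdot g(\Phi_\tau w)g(w)^{-1}\qquad(w\in\rbb^{k+2}).
\]
By (B2), $g(\Phi_\tau w)g(w)^{-1}$ is smooth in $(w,\tau)$. Its derivative at $\tau=0$ is a smooth map $\eta:\rbb^{k+2}\to\gfra$. The reflection $v\mapsto-v$ preserves $g$ and reverses $\Xi$, so $\eta$ is odd in $v$. Thus $\eta/v$ extends to a smooth even function, and we can write
\[
\eta(u,\lambda,v)=v\,\theta(u,\lambda,v^2).
\]
For each bounded linear functional $\ell$ on $\gfra$, the function $\ell\circ\theta$ on $\rbb^{k+1}\times[0,\infty)$ extends smoothly to $\rbb^{k+2}$, by Whitney's theorem on even functions \cite{Wh}. Smoothness of maps to $\gfra$ is detected by these functionals \cite[2.14]{KM}. Therefore
\[
\xi(u,\phi)=\cos\phi\cdot\theta\bigl(u,\sin\phi,f(u)\cos^2\phi\bigr)
\]
is a smooth map $\rbb^k\times\rbb\to\gfra$.

\smallskip\noindent Step 3. \emph{Integration.} Fix $u$, and put $w(\phi)=(u,\sin\phi,\sqrt{f(u)}\cos\phi)$. The map $a$ is constant on this curve, so $g\circ w$ is smooth. We claim that $\delta(g\circ w)=\xi(u,\cdot)$.

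If $f(u)>0$, then $w'=\Xi/\sqrt{f(u)}$. Hence $\delta(g\circ w)=(\eta\circ w)/\sqrt{f(u)}=\xi(u,\cdot)$. If $f(u)=0$, then $a(u,\lambda,v)=(z(u),v^2)$, so $g(u,\cdot,\cdot)$ is smooth, and $\Xi=v\,\partial_\lambda$ on this plane. The logarithmic derivative of $g(u,\lambda,v)$ in $\lambda$ is then $\theta(u,\lambda,v^2)$ for $v\ne0$, and by continuity also for $v=0$. The claim follows in this case too.

Since $g(w(0))=e$, the element $g(u,1,0)=g(w(\pi/2))$ is the value at $\pi/2$ of the solution determined by $\xi(u,\cdot)$. It is smooth in $u$ by regularity.
\end{proof}

\begin{prop}\label{simplices}
Every bundle over $\Delta^p\times[0,\infty)^k\times\rbb^l$ is trivial, for all $p,k,l\ge0$.
\end{prop}
\begin{proof}
We use induction on $p$. For fixed $p$, repeated use of Lemma \ref{half} reduces the statement to $k=0$ and arbitrary $l$. For $p=0$ it is then (B1).

Let $p\ge1$, and let $P$ be a bundle over $\Delta^p\times\rbb^l$. Since $[0,1)\cong[0,\infty)$, the induction hypothesis gives a lift $s(y,t,x)$ of $\varphi_i\times1_{\rbb^l}$. Fix $y_0\in\Delta^{p-1}$. The points $s(y,0,x)$ and $s(y_0,0,x)$ lie in the same fiber, so $s(y,0,x)d(y,x)=s(y_0,0,x)$ for a smooth map $d$. The lift $s(y,t,x)d(y,x)$ is independent of $y$ at $t=0$. It therefore descends to a section of $P$ over $O_i\times\rbb^l$, which is smooth by Lemma \ref{star}.

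Let $\psi:\rbb\to[0,\infty)$ be smooth and positive exactly on $(0,\infty)$. Normalizing the functions $\psi(x_i-\frac1{p+2})$ gives a partition of unity subordinate to $\{O_i\}$. Thus $P$ is $\dcal$-numerable. Its base is smoothly contractible, so $P$ is trivial by (B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{problem}(2)]
Let $P$ be a bundle over a $\Delta$-cofibrant space $X$. By Proposition \ref{simplices}, the pullback of $P[EG]$ along any smooth map $\Delta^p\to X$ is $\Delta^p\times EG$. Since $EG$ is contractible, $EG\to\ast$ is a trivial $\Delta$-fibration. Hence $P[EG]\to X$ has the right lifting property for all the inclusions $\dot\Delta^p\to\Delta^p$, so it has a section. Now apply Lemma \ref{dold}.
\end{proof}

The proof uses regularity twice, in Lemma \ref{even} and in Step 3 of Lemma \ref{half}. We have not been able to remove this hypothesis, and we close with the resulting question.

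\medskip\noindent Problem. For which diffeological groups $G$ is every diffeological principal $G$-bundle over $[0,1]^k$ trivial, for all $k$? Does this hold for every Lie group, regular or not?

\end{document}
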